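\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}

\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\Temp}{\operatorname{Temp}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\oo}{\mathfrak o}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cT}{\mathcal T}
\newcommand{\cR}{\mathcal R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
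\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\tG}{\widetilde G}
\newcommand{\tTh}{\widetilde\Theta}

\title{Spectral expressions for twisted orbital integrals on $\GL_{2n}$ in every rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\bigskip

Let $F$ be a $p$-adic field. The twisted space of $\GL_{2n}(F)$ consists of the nondegenerate bilinear forms, and it is stratified by the rank $m$ of their symmetric part. Cohen found a spectral expression for the orbital integral of rank $0$, and Beuzart-Plessis for those of rank $1$. We treat every rank $0\le m\le 2n$. We pair the orbital integrals of rank $m$ with an arbitrary discrete series character of a group $\SO_m$, and expand the resulting distribution in twisted tempered characters. When $\SO_m$ is quasi-split, the density is a quotient of two $\gamma$-factors, with all signs and constants determined. In rank $2$ this gives the Fourier transform of each orbital integral with anisotropic symmetric part.

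\section{Introduction}

Throughout, $F$ is a finite extension of $\mathbb Q_p$, with ring of integers $\oo$ and uniformizer $\varpi$. We fix a nontrivial character $\psi$ of $F$ and give $F$ the self-dual measure. Put $N=2n\ge2$, $G=\GL_N(F)$ and $\theta(g)=g^{-t}$. We identify $\tG=G\theta$ with the set of invertible matrices $Y$, so that conjugation by $g$ becomes $Y\mapsto gYg^t$. The orbital integral of $f\in C_c^\infty(\tG)$ at $Y$ is written $J(Y,f)$.

The alternating matrices form a single class. Chenevier and Clozel \cite{CC} asked whether the integral over this class equals an integral of twisted characters $\tTh_\pi(f)$ against a positive measure on the symplectic tempered representations. Cohen \cite{Co} proved this using Arthur's endoscopic classification. His measure is an undetermined multiple of the Plancherel measure of $\SO_{2n+1}$, which is now known in terms of $\gamma$-factors \cite{HII,ILM}. Beuzart-Plessis \cite{BP25} obtained such an expansion, without endoscopy, for forms whose symmetric part has rank $1$. Takanashi and Wakatsuki \cite{TW} give expansions in $\gamma$-factors for both of these cases.

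In higher rank the classes vary in families. Let $S$ be an invertible symmetric matrix of size $m\le N$, and let $H=\SO(S)$. Suppose for the moment that $m$ is even, and fix an invertible alternating matrix $J'$ of size $N-m$. For $t\in H$ without the eigenvalue $1$, put
\begin{equation}\label{eq:delta}
\delta_t=\diag\bigl(S(1-t)^{-1},J'\bigr),\qquad\text{so that}\qquad \delta_t+\delta_t^t=\diag(S,0).
\end{equation}
Every semisimple class of $\tG$ contains such an element, for some $S$ and $t$. To a discrete series representation $\sigma$ of $H$, with character $\Theta_\sigma$, we attach
\begin{equation}\label{eq:weyl}
\cJ_\sigma(f)=\sum_T\frac1{|W(H,T)|}\int_T|D^H(t)|\,|\det(1-t)|^{\frac{N-m+1}2}\,\Theta_\sigma(t)\,J(\delta_t,f)\,dt.
\end{equation}
Here $D^H$ is the Weyl discriminant, and $T$ runs over the classes of maximal tori of $H$, elliptic or not. For $m=0$ this is the integral of Chenevier and Clozel. Our main result, Theorem \ref{thm:main}, states that for quasi-split $H$
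\[
\cJ_\sigma(f)=d(\sigma)\int\pm\frac{\gamma^*(\Sym^2\phi_\pi)}{2^{l_0(\pi)}\,\gamma^*(\phi_\pi\otimes\phi_\sigma)}\;\tTh_\pi(f)\,d\pi .
\]
In this formula $d(\sigma)$ is the formal degree, $\gamma^*$ is the leading coefficient at $0$ of a $\gamma$-factor, and the sign and the integer $l_0(\pi)$ are explicit. The integral runs over the tempered $\pi$ whose parameter $\phi_\pi$ is the sum of a symplectic parameter and a subrepresentation of $\phi_\sigma$. The theorem also covers odd $m$, with $\wedge^2$ in place of $\Sym^2$ and ``orthogonal'' in place of ``symplectic''. The cases $m=0$ and $m=1$ give back the results on $\GL_{2n}$ recalled above.

The link between twisted orbital integrals and residues of intertwining operators is due to Shahidi \cite{Sh92}. The correspondence $t\leftrightarrow\delta_t$ and pairings like \eqref{eq:weyl} come from Shahidi \cite{Sh95} and Goldberg--Shahidi \cite{GS}. They were studied further by Shahidi--Spallone \cite{SS}, Li \cite{Li} and Mitra--Spallone \cite{MS}. Those works concern supercuspidal inducing data, and their aim is to decide when the residue vanishes. From Beuzart-Plessis \cite{BP21,BP25} we take the idea of combining the intertwining integral with the Plancherel formula of $G$ and then computing a limit of singular integrals over the tempered dual.

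The proof goes as follows. We integrate $f$ against a matrix coefficient of $\sigma$ over a unipotent radical in $\SO_{2N+m}$. When $H$ is not compact, the domain of integration is not compact either. Proposition \ref{prop:geom} shows that the truncated integrals nevertheless converge to $\cJ_\sigma(f)/d(\sigma)$. This is the main new step. It rests on Schur orthogonality and an integrability lemma, and it needs neither supercuspidality nor weighted orbital integrals. Theorem \ref{thm:general} computes the same limit spectrally, for arbitrary $H$ and without endoscopy. Section \ref{sec:gamma} evaluates the density.

The results have two limits. When $H$ is not quasi-split, we leave the density as the residue of an intertwining operator. For $m\ge3$ we compute the pairings with discrete series characters, but we do not invert them to isolate a single orbital integral.

\section{The twisted group $\GL_{2n}$}

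\subsection{Twisted characters}

Let $J_0$ be the antidiagonal matrix with entry $(-1)^{i-1}$ in row $i$, and put $\theta_0(g)=J_0\theta(g)J_0^{-1}$. Let $\pi$ be an irreducible, tempered, self-dual representation of $G$. There is a unique operator $\pi(\theta_0)$ that intertwines $\pi$ with $\pi\circ\theta_0$ and fixes the Whittaker functional for $u\mapsto\psi(\sum u_{i,i+1})$. Put
\[
\pi(\theta)=\pi(J_0)^{-1}\pi(\theta_0),\qquad \tTh_\pi(f)=\Tr\bigl(\pi(f)\pi(\theta)\bigr),
\]
where $\pi(f)$ is formed with $dg=|\det g|^{-N}\prod dg_{ij}$. Since $\pi(\theta)\pi(g)=\pi(\theta(g))\pi(\theta)$, we also have
\begin{equation}\label{eq:trace}
\tTh_\pi(f)=\Tr\bigl(\pi(\theta)\pi(f\circ\theta)\bigr).
\end{equation}

\subsection{The Plancherel formula}\label{sub:planch}

For an irreducible representation $\pi$ of a general linear group, $\omega_\pi$ is its central character, $\phi_\pi$ its Langlands parameter, and $\pi_s=\pi\otimes|\det|^s$. We write $\gamma(s,\phi)=\gamma(s,\phi,\psi)$, and $\gamma^*(\phi)$ for the first nonzero Taylor coefficient at $s=0$. If $\phi$ is bounded, the order of vanishing at $0$ is the multiplicity of the trivial representation in $\phi$. Discrete series representations are always irreducible and unitary.

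Every point of the tempered dual $\Temp(G)$ is an induced representation $\tau_1\times\dots\times\tau_r$, with $\tau_i$ in the discrete series of $\GL_{d_i}(F)$. For $z\in\C^r$ put $\pi_z=(\tau_1)_{z_1}\times\dots\times(\tau_r)_{z_r}$. The map $y\mapsto\pi_{iy}$, for $y\in\R^r$ near $0$, is the \emph{chart} at this point. It is the quotient map by the group $W_0$ of permutations preserving the classes of the $\tau_i$.

\begin{thm}[\cite{Wa03}; \cite{HII}; \cite{BP21}, \S2.13]\label{thm:planch}
For $\varphi\in C_c^\infty(G)$ and $s\in\C$,
\[
\varphi(g^{-1})=\int_{\Temp(G)}\Tr\bigl(\pi_s(g)\pi_s(\varphi)\bigr)\,d\mu_G(\pi).
\]
The integrand has compact support. In a chart, $d\mu_G=|W_0|^{-1}\mu(iy)\prod_j\frac{dy_j}{2\pi}$, where
\[
\mu(z)=\omega_{\pi_0}(-1)\prod_i\gamma^*(\phi_{\tau_i}\otimes\phi_{\tau_i}^\vee)\prod_{i\ne j}\gamma(z_i-z_j,\phi_{\tau_i}\otimes\phi_{\tau_j}^\vee).
\]
\end{thm}

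The function $\mu$ is holomorphic near $0$, and it is unchanged when the same number is added to all the $z_i$. It is divisible by
\[
V(z)=\prod_{i<j,\ \tau_i\simeq\tau_j}(z_i-z_j)^2 .
\]
If the factors of $\pi=\pi_0$ are pairwise non-isomorphic, we write $\mu(\pi)$ for $\mu(0)=\omega_\pi(-1)\gamma^*(\phi_\pi\otimes\phi_\pi^\vee)$.

\section{Orbital integrals of rank $m$}

\subsection{The norm map}

Fix $0\le m\le N$, of either parity, and an invertible $S\in\Sym_m(F)$. Let $H=\{h: h^tSh=S,\ \det h=1\}$, with any Haar measure. We exclude the hyperbolic plane, so that $H$ has compact centre. Fix a discrete series representation $\sigma$ of $H$, of formal degree $d(\sigma)$. Put
\[
U=\{(X,Y)\in\Mat_{N\times m}(F)\times\Mat_N(F):\ Y+Y^t=XSX^t\}.
\]
Thus $Y=\frac12XSX^t+A$ with $A\in\Alt_N(F)$. We set $du=dX\,dA$, where $dA=\prod_{i<j}dA_{ij}$ and
\[
dX=|\det S|^{N/2}\prod dX_{ij}\quad(m\text{ even}),\qquad dX=|\tfrac12\det S|^{N/2}\prod dX_{ij}\quad(m\text{ odd}).
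\]
Let $\varrho=(N+m-1)/2$. For invertible $Y$ we put
\[
d^\times u=|\det Y|^{-\varrho}du,\qquad h(X,Y)=1-X^tY^{-1}XS .
\]
Then $h(X,Y)$ preserves $S$, and its determinant is $\det(-Y^{-1}Y^t)=1$. So $h(X,Y)\in H$. For $x\in\mathrm O(S)$ we have $h(Xx^t,Y)=x\,h(X,Y)\,x^{-1}$.

\subsection{An integrability lemma}

In this subsection $i'=m+1-i$. Suppose that the eigenvalues of an $m\times m$ matrix $a$ can be ordered so that $\lambda_{i'}=-\lambda_i$, and put
\[
D(a)=\prod_{i<j,\ j\neq i'}(\lambda_i+\lambda_j).
\]
This is a polynomial in the coefficients of the characteristic polynomial. On the Lie algebra of $H$ it is the Weyl discriminant. It is also defined for $a=qA$, with $q$ symmetric and $A$ alternating.

\begin{lemma}\label{lem:int}
Let $e=1$ if $m$ is even and $e=0$ if $m$ is odd. The function $|\det(q)^eD(qA)|^{-1/2}$ is locally integrable on $\Sym_m(F)\times\Alt_m(F)$.
\end{lemma}

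\begin{proof}
We use an analogue of the Grothendieck--Springer map. Let $\GL_m$ act on the affine space $\cZ=\Sym_m\times\Alt_m$ by $(q,A)\mapsto(gqg^t,g^{-t}Ag^{-1})$. The subspace
\[
\cZ^+=\{q_{ij}=0\text{ for }i+j>m+1,\quad A_{ij}=0\text{ for }i+j<m+1\}
\]
is stable under the upper triangular group $B$. So $\cZ'=\GL_m\times^B\cZ^+$ is smooth, and the map $\cZ'\to\cZ$ is proper. On $\cZ^+$ put $q_i=q_{ii'}$ and $a_i=A_{i'i}$. There $qA$ is triangular with diagonal entries $\lambda_i=q_ia_i$, and $\det q=\pm\prod q_i$.

The Jacobian of $\cZ'\to\cZ$ at a point of $\cZ^+$ is the determinant of the map
\[
\xi\longmapsto(\xi q+q\xi^t,\,-\xi^tA-A\xi)
\]
from strictly lower triangular matrices to $\cZ/\cZ^+$. Both spaces have dimension $m(m-1)/2$. Filter the first by distance from the diagonal and the second by distance from the antidiagonal. The map is then block triangular, so we may replace $q$ and $A$ by their antidiagonal parts. For $i\le j$ and $i+j>m+1$ we then have
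\[
(\xi q+q\xi^t)_{ij}=q_j\xi_{ij'}+q_i\xi_{ji'},\qquad(\xi^tA+A\xi)_{i'j'}=a_i\xi_{ij'}-a_j\xi_{ji'} .
\]
Hence the Jacobian is
\[
\pm\prod_{2i>m+1}2q_i\prod_{i<j,\ i+j>m+1}(\lambda_i+\lambda_j).
\]
It is not identically zero, so $\cZ'\to\cZ$ is dominant and generically finite. Its square is divisible by $\det(q)^eD(qA)$. Therefore the rational bicanonical form
\[
\Omega=\frac{(dq\wedge dA)^{\otimes2}}{\det(q)^eD(qA)},
\]
which is semi-invariant under $\GL_m$, pulls back to a regular form on $\cZ'$.

Take a log resolution of the divisor of $\Omega$ over $F$, and let $v$ be the valuation of a prime divisor on it. Extend $v$ to a divisorial valuation $v'$ of $F(\cZ')$, with ramification index $e'$. By properness $v'$ has a centre on the smooth variety $\cZ'$, so $\operatorname{ord}_{v'}\Omega\ge0$. The ramification formula
\[
\operatorname{ord}_{v'}\Omega+2=e'(\operatorname{ord}_v\Omega+2)
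\]
gives $\operatorname{ord}_v\Omega>-2$. In local coordinates on the resolution, $|\Omega|^{1/2}$ is thus a constant times $\prod|x_i|^{\alpha_i}dx$ with all $\alpha_i>-1$. This is locally integrable. Since the resolution is proper, the lemma follows.
\end{proof}

\subsection{The distribution $\cJ_\sigma$}

Fix $f\in C_c^\infty(\tG)$. Let $\cX$ be the set of $N\times m$ matrices of rank $m$. The group $H$ acts freely and properly on $\cX$ by $X\mapsto Xx^t$. For $X\in\cX$ define a compactly supported measure $f_X$ on $H$ by
\[
\langle f_X,\varphi\rangle=\int_{\Alt_N(F)}f(Y)\,\varphi(h(X,Y))\,|\det Y|^{-\varrho}\,dA,\qquad Y=\tfrac12XSX^t+A .
\]
Its total variation is bounded independently of $X$. It vanishes unless $Q=XSX^t$ lies in a compact set depending on $f$. Replacing $X$ by $Xx^t$ conjugates $f_X$ by $x$.

\begin{lemma}\label{lem:level}
Let $\mathcal C\subset\Sym_N(F)$ be compact. For each $X\in\cX$ with $XSX^t\in\mathcal C$ there is a compact open subgroup $K_X\subset H$ under which $f_X$ is bi-invariant. These subgroups can be chosen so that $K_{Xx^t}=xK_Xx^{-1}$ and
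\[
\int_{\{X\in\cX:\ XSX^t\in\mathcal C\}/H}\dim\sigma^{K_X}\,dX<\infty .
\]
\end{lemma}

\begin{proof}
The set $\Gamma_Q=\{Z\in\Mat_N(F):Z+Z^t=ZQZ^t\}$ is a group under
\[
Z*Z'=Z+Z'-ZQZ',
\]
with identity $0$ and inverse $Z\mapsto Z^t$. The map $\eta(Z)=1-X^tZXS$ is a homomorphism $\Gamma_Q\to\mathrm O(S)$. If $Y$ is invertible and $Y+Y^t=Q$, then $Y^{-1}\in\Gamma_Q$ and $h(X,Y)=\eta(Y^{-1})$. Let $j$ be large, depending only on $f$ and $\mathcal C$, and put
\[
\Gamma_Q(j)=\Gamma_Q\cap\varpi^j\Mat_N(\oo),\qquad K_X=\eta(\Gamma_Q(j))\subset H.
\]

Left and right translation of $Y^{-1}$ by $Z\in\Gamma_Q(j)$ replace $Y$ by $Y(1-ZY^t)^{-1}$ and $(1-Y^tZ)^{-1}Y$ respectively. Write the support of $f$ as a finite union of balls on which $f$ and $|\det|$ are constant. For large $j$, both maps are isometries of the intersection of each ball with $\{Y+Y^t=Q\}$ onto itself. They therefore preserve $dA$. So $f_X$ is bi-invariant under $K_X$.

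The Cayley map $A\mapsto Z=A(1+\frac12QA)^{-1}$ is an isometric bijection from $\varpi^j\Alt_N(\oo)$ onto $\Gamma_Q(j)$. Translations of $\Gamma_Q(j)$ are isometries, so $dA$ gives a Haar measure. Moreover
\[
\eta(Z)=(1-\tfrac12a)(1+\tfrac12a)^{-1},\qquad a=X^tAXS .
\]
The linear map $A\mapsto a$ is onto the Lie algebra of $H$, so $K_X$ is open. The nonzero eigenvalues of $a$ are those of $AQ$, which are uniformly small. Hence $|D^H(\eta(Z))|=|D(a)|$.

By Harish-Chandra \cite{HC}, $\Theta_\sigma$ is locally integrable and $|D^H|^{1/2}\Theta_\sigma$ is locally bounded. As there are finitely many classes of maximal tori, the latter function is bounded on any set of elements with bounded eigenvalues. Since $\dim\sigma^{K_X}$ is the mean of $\Theta_\sigma$ over $K_X$, we get
\[
\dim\sigma^{K_X}\le C\int_{\varpi^j\Alt_N(\oo)}|D(X^tAXS)|^{-1/2}\,dA ,
\]
with $C$ independent of $X$.

Now write $X=k\binom x0$ with $k\in\GL_N(\oo)$ and $x\in\GL_m(F)$, and put $q=xSx^t$. Then $q$ is bounded. The matrix $a$ is conjugate to $A_1q$, where $A_1$ is the upper left $m\times m$ block of $k^tAk$. Up to constants, $dX=|\det x|^N\,d^\times x\,dk$, and the quotient of $d^\times x$ by $H$ maps to $|\det q|^{-(m+1)/2}dq$ on an open subset of $\Sym_m(F)$. The integral in the statement is therefore at most a constant times
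\[
\iint|\det q|^{\frac{N-m-1}2}\,|D(qA_1)|^{-1/2}\,dA_1\,dq,
\]
taken over a compact set. Since $N$ is even, $N-m-1\ge-e$. Lemma \ref{lem:int} shows that this integral is finite.
\end{proof}

\begin{defn}\label{def:J}
We put $\displaystyle\cJ_\sigma(f)=\int_{\cX/H}\Tr\sigma(f_X)\,dX=\int_{\cX/H}\langle f_X,\Theta_\sigma\rangle\,dX$.
\end{defn}

The integral over $\cX/H$ converges absolutely by Lemma \ref{lem:level}. It defines an invariant distribution on $\tG$. The substitution $X\mapsto Xx^t$, with $x\in\mathrm O(S)$, shows that $\cJ_\sigma$ depends only on the average of $\Theta_\sigma$ under $\mathrm O(S)$. Every semisimple element of $H$ is $\mathrm O(S)$-conjugate to its inverse, so $\cJ_{\sigma^\vee}=\cJ_\sigma$.

From now on $v$ is a smooth unit vector of $\sigma$, and $\kappa(h)=\langle\sigma(h^{-1})v,v\rangle$. Let $\Phi$ be the characteristic function of the set of $(X,Y)\in U$ with entries in $\oo$. For $a\in F^\times$ put
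\[
\mathcal I(a)=\int_U\Phi(aX,a^2Y)\,f(Y)\,\kappa(h(X,Y))\,d^\times u .
\]

\begin{prop}\label{prop:geom}
We have $\displaystyle\lim_{a\to0}\mathcal I(a)=\cJ_\sigma(f)/d(\sigma)$.
\end{prop}

\begin{proof}
Write $\kappa(h)=\langle\sigma^\vee(h)v',v'\rangle$ with $v'$ a unit vector of $\sigma^\vee$. Then
\[
\langle f_{Xx^t},\kappa\rangle=\bigl\langle\sigma^\vee(f_X)\,\sigma^\vee(x^{-1})v',\ \sigma^\vee(x^{-1})v'\bigr\rangle .
\]
The operator $\sigma^\vee(f_X)$ has bounded norm. It is unchanged by composition on either side with the projection onto the $K_X$-fixed vectors. Schur orthogonality therefore gives
\[
\int_H|\langle f_{Xx^t},\kappa\rangle|\,dx\le C\dim\sigma^{K_X},\qquad\int_H\langle f_{Xx^t},\kappa\rangle\,dx=\frac{\Tr\sigma^\vee(f_X)}{d(\sigma)} .
\]
By Lemma \ref{lem:level}, the function $X\mapsto\langle f_X,\kappa\rangle$ is integrable on $\cX$, and its integral is $\cJ_{\sigma^\vee}(f)/d(\sigma)$. For small $a$, $\mathcal I(a)$ is the integral of this function over $a^{-1}\Mat_{N\times m}(\oo)$. Dominated convergence concludes the proof.
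\end{proof}

\subsection{Relation with semisimple orbital integrals}\label{sub:weyl}

Let $m$ be even. We check that Definition \ref{def:J} agrees with \eqref{eq:weyl}. Put $H^\flat=\{h:\det(1-h)\ne0\}$. Let $U^\flat\subset U$ be its preimage, whose complement has measure zero. Every point of $U^\flat$ has $X\in\cX$, so $G$ moves it to a point with $X=X_0=\binom{1_m}0$. The condition $\det(1-h)\neq0$ then says that the lower right block of $Y$ is invertible. Clearing the off-diagonal blocks gives a bijection
\[
G/\Sp(J')\times H^\flat\longrightarrow U^\flat,\qquad(g,h)\longmapsto(gX_0,g\delta_hg^t),
\]
and $h(gX_0,g\delta_hg^t)=h$.

Use the Cayley coordinate $A'=S(1-h)^{-1}-\frac12S\in\Alt_m(F)$ on $H^\flat$. At $g=1$ the differential of the bijection is block triangular, with diagonal blocks independent of $A'$. The Haar measure of $H$ is proportional to $|\det(1-h)|^{m-1}dA'$. There is thus an invariant measure $d\dot g$ such that
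\[
d^\times u=|\det(1-h)|^{\frac{N-m+1}2}\,d\dot g\,dh .
\]
For a maximal torus $T$, embedded in $G$ by $x\mapsto\diag(x^t,1)$, we normalize $J(\delta_t,f)$ by the measure $d\dot g/dt$ on $G/(T\times\Sp(J'))$. Weyl's integration formula then gives \eqref{eq:weyl}, provided that the latter converges absolutely.

To see that it does, note that the twisted discriminant of $\delta_t$ is a constant times $D^H(t)\det(1-t)^{N-m+1}$ for generic $t$. Normalized semisimple orbital integrals are bounded. For connected groups this is Kottwitz's theorem \cite[Theorem A.1]{ST}, and the twisted case follows by descent \cite[\S2.4]{Wa08}. So the integrand of \eqref{eq:weyl} is bounded. Its support in $T$ is relatively compact, because the eigenvalues of $Y^{-1}Y^t$ are bounded on the support of $f$.

\section{Passage to an orthogonal group}

\subsection{The intertwining integral}

Let $G^\sharp$ be the special orthogonal group of the first matrix below, with blocks of sizes $N,m,N$:
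\[
\begin{pmatrix}&&1\\&-S\\1\end{pmatrix},\qquad
u(X,Y)=\begin{pmatrix}1&XS&Y\\&1&X^t\\&&1\end{pmatrix},\qquad
w=\begin{pmatrix}&&1\\&1\\1\end{pmatrix}.
\]
The matrices $u(X,Y)$ identify $U$ with the unipotent radical of a parabolic subgroup $P$. Its Levi factor consists of the elements $\ell(g,h)=\diag(g,h,g^{-t})$, and $\delta_P^{1/2}(\ell(g,h))=|\det g|^\varrho$. Since $N$ is even, $w\in G^\sharp$. Put $I(\pi)=\Ind_P^{G^\sharp}(\pi\otimes\sigma)$, with normalized induction, and define
\[
M(\pi):I(\pi)\to I(\pi\circ\theta),\qquad(M(\pi)e)(x)=\int_Ue(wux)\,du .
\]
For tempered $\pi$, the integral $M(\pi_s)$ converges absolutely when $s>0$. In each chart, $M(\pi_z)$ extends meromorphically in $z$ \cite[IV.1, IV.2]{Wa03}.

For a vector $\xi$ of $\pi$, let $e_\xi\in I(\pi)$ be the function supported on $PwU$ with $e_\xi(wu)=\Phi(u)\,\xi\otimes v$. Pairing the second factor with $v$, define
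\[
Z(\pi)\xi=\bigl\langle(M(\pi)e_\xi)(w),v\bigr\rangle,\qquad\Psi(\pi)=\Tr\bigl(Z(\pi)\pi(f\circ\theta)\bigr).
\]
In a chart, $\Psi(\pi_z)$ is a finite sum of matrix coefficients of $M(\pi_z)$ on holomorphic sections.

\begin{lemma}\label{lem:spec}
For all $s>0$ and $a\in F^\times$,
\[
\mathcal I(a)=\int_{\Temp(G)}\omega_{\pi_s}(a)^{-2}\,\Psi(\pi_s)\,d\mu_G(\pi).
\]
\end{lemma}

\begin{proof}
For invertible $Y$, block multiplication gives
\[
w\,u(X,Y)\,w\in U\,\ell\bigl(Y^{-t},h(X,Y)\bigr)\,w\,u(Y^{-1}X,Y^{-1}).
\]
The involution $(X,Y)\mapsto(Y^{-1}X,Y^{-1})$ changes $h(X,Y)$ into its inverse. It preserves $d^\times u$, by the formula above and the invariance under $w$ of integration over $P\backslash G^\sharp$. Hence
\[
Z(\pi_s)=\int_U\Phi(X,Y)\,\kappa(h(X,Y))\,\pi_s(Y^t)\,d^\times u .
\]
The dilation $(X,Y)\mapsto(aX,a^2Y)$ preserves $h$ and $d^\times u$. So replacing $\Phi(X,Y)$ by $\Phi(aX,a^2Y)$ multiplies this integral by $\omega_{\pi_s}(a)^{-2}$.

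By Theorem \ref{thm:planch}, $f(Y)=\int\Tr(\pi_s(Y^t)\pi_s(f\circ\theta))\,d\mu_G(\pi)$. Insert this in $\mathcal I(a)$ and exchange the integrals. To justify the exchange, bound the trace by $C|\det Y|^s\,\Xi_G(Y^t)$ uniformly in $\pi$, where $\Xi_G$ is Harish-Chandra's function. The resulting integral over $U$ converges, because $\Xi_G$ is a matrix coefficient of a tempered representation.
\end{proof}

\subsection{Poles and residues}

Let $\cR(\sigma)$ be the set of discrete series representations $\tau$, of any $\GL_d(F)$, for which the standard intertwining operator of $\tau_s\otimes\sigma$ in $\SO_{2d+m}$ has a pole at $s=0$. We use two results of Harish-Chandra and Silberger.

\begin{thm}[\cite{Si79}, Chapter 5; \cite{Si78}; \cite{Wa03}, IV, V]\label{thm:HC}
Let $\chi$ be a discrete series representation of a Levi subgroup of a connected reductive group over $F$.
\begin{enumerate}
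\item If the Levi subgroup is maximal, the standard intertwining operator has at most a simple pole at $\chi$. If there is a pole, then $\chi$ is fixed by a nontrivial Weyl element and Harish-Chandra's $\mu$-function vanishes at $\chi$.
\item Suppose that the stabilizer of $\chi$ in the Weyl group is generated by reflections whose rank one $\mu$-functions vanish at $\chi$. Then the representation induced from $\chi$ is irreducible.
\end{enumerate}
\end{thm}

In particular, the elements of $\cR(\sigma)$ are self-dual. In a chart, $M(\pi_z)$ is a product of rank one operators. They are attached to the $(\tau_i)_{z_i}\otimes\sigma$, and to the $(\tau_i)_{z_i}\otimes(\tau_j^\vee)_{-z_j}$ with $i<j$. So $\cD(z)M(\pi_z)$ is holomorphic near $0$, where
\[
\cD(z)=\prod_{\tau_i\in\cR(\sigma)}z_i\prod_{i<j,\ \tau_j\simeq\tau_i^\vee}(z_i+z_j).
\]

\begin{defn}\label{def:T}
Let $\cT(\sigma)\subset\Temp(G)$ be the set of representations
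\[
\pi=\alpha_1\times\alpha_1^\vee\times\dots\times\alpha_p\times\alpha_p^\vee\times\tau_1\times\dots\times\tau_l
\]
in which the $2p+l$ factors are pairwise non-isomorphic discrete series representations and all $\tau_j$ lie in $\cR(\sigma)$. Twisting $(\alpha_j,\alpha_j^\vee)$ by $(|\det|^{iy_j},|\det|^{-iy_j})$ gives local coordinates on $\cT(\sigma)$. We put $d\pi=\prod_{j=1}^p\frac{dy_j}{2\pi}$, which is the counting measure when $p=0$.
\end{defn}

\begin{lemma}\label{lem:res}
For $\pi\in\cT(\sigma)$, the representation $I(\pi)$ is irreducible. There is a scalar $\res(\pi,\sigma)$ such that
\[
\lim_{s\to0}s^{p+l}M(\pi_s)=\res(\pi,\sigma)\,\pi(\theta),
\]
where $\pi(\theta)$ acts on the values of the functions in $I(\pi)$. In the chart at $\pi$, the value of $\cD(z)\Psi(\pi_z)$ at $0$ is $2^p\res(\pi,\sigma)\,\tTh_\pi(f)$.
\end{lemma}

\begin{proof}
The Weyl group acts on the coordinates $z_i$ by signed permutations. Since the factors of $\pi$ are distinct, the stabilizer of the inducing data lies in the group generated by $p+l$ commuting reflections, one for each linear factor of $\cD$. Each of them fixes the data and has vanishing $\mu$-function. For the $\tau_j$ this is Theorem \ref{thm:HC}(1). For the pairs it is the vanishing at $\alpha_j\otimes\alpha_j$ in a general linear group. So $I(\pi)$ is irreducible.

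By Schur's lemma, the value of $\cD(z)M(\pi_z)$ at $0$ is a multiple of $\pi(\theta)$. Since $\cD(s,\dots,s)=2^ps^{p+l}$, the limit exists and this multiple is $2^p\res(\pi,\sigma)$. The last assertion follows from $e_\xi(w)=\xi\otimes v$ and \eqref{eq:trace}.
\end{proof}

\section{Passage to the limit}

\subsection{Two elementary lemmas}

Fix a chart. A \emph{block} is a singleton $\{i\}$ with $\tau_i\in\cR(\sigma)$, or a pair $\{i,j\}$ with $i\ne j$ and $\tau_j\simeq\tau_i^\vee$. For a block $B$ put $z_B=\sum_{i\in B}z_i$. Thus $\cD$ is the product of all the $z_B$. A family of disjoint blocks is \emph{complete} if it covers $\{1,\dots,r\}$. Partial fractions are used for a similar purpose in \cite[\S3]{BP21}.

\begin{lemma}\label{lem:pf}
The function $V/\cD$ is a finite sum of terms $g(z)/\prod_{B\in\cB}z_B$, where $g$ is a polynomial and $\cB$ is a family of disjoint blocks. In each complete family that occurs, the singletons carry pairwise non-isomorphic representations.
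\end{lemma}

\begin{proof}
The function $V/\cD$ is a product over the sets $\{\tau,\tau^\vee\}$, so we treat one such set. Write $\Delta(x)=\prod_{i<j}(x_i-x_j)$.

Suppose $\tau\not\simeq\tau^\vee$. Call the corresponding variables $x_1,\dots,x_a$ and $y_1,\dots,y_b$, with $a\ge b$. By the Cauchy--Vandermonde identity, $\Delta(x)\Delta(y)/\prod(x_i+y_j)$ is, up to sign, the determinant with rows
\[
\Bigl(\frac1{x_i+y_1},\dots,\frac1{x_i+y_b},1,x_i,\dots,x_i^{a-b-1}\Bigr).
\]
Its expansion has the required form.

Suppose $\tau\simeq\tau^\vee$, with variables $x_1,\dots,x_a$. Schur's Pfaffian identity gives
\[
\prod_{i<j}\frac{x_i-x_j}{x_i+x_j}=\sum\pm\prod_{\{i,j\}}\frac{x_i-x_j}{x_i+x_j},
\]
where the sum runs over the families of $\lfloor a/2\rfloor$ disjoint pairs. This settles the case $\tau\notin\cR(\sigma)$. If $\tau\in\cR(\sigma)$, we must still multiply by $\Delta(x)/\prod x_i$. Take from $\Delta(x)$ one factor $x_i-x_j$ for each pair, and use
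\[
\frac{(x_i-x_j)^2}{x_ix_j(x_i+x_j)}=\frac1{x_i}+\frac1{x_j}-\frac4{x_i+x_j}.
\]
The blocks remain disjoint. A complete family must use the last term for every pair. Its only possible singleton of type $\tau$ is then the unpaired index.
\end{proof}

For a complete family $\cB$, let $L_\cB=\{y\in\R^r:y_B=0\text{ for all }B\in\cB\}$. We give it the measure $\prod\frac{dy_i}{2\pi}$, with one index $i$ taken from each pair.

\begin{lemma}\label{lem:lim}
Let $\cB$ be a family of disjoint blocks, and suppose that $\varphi_s\to\varphi_0$ in $C_c^\infty(\R^r)$ as $s\to0$. Then
\[
\lim_{T\to+\infty}\ \lim_{s\to0^+}\int_{\R^r}\frac{\varphi_s(y)\,e^{T\sum_jd_j(iy_j+s)}}{\prod_{B\in\cB}(iy_B+|B|s)}\,\frac{dy}{(2\pi)^r}
\]
equals $\int_{L_\cB}\varphi_0$ if $\cB$ is complete, and $0$ otherwise.
\end{lemma}

\begin{proof}
Take as coordinates the $y_B$, one $y_i$ from each pair, and the $y_j$ with $j$ uncovered. This change of variables is unimodular. The number $d_j$ has a constant value $d_B$ on each block. Write
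\[
(iy_B+|B|s)^{-1}=\int_0^\infty e^{-t_B(iy_B+|B|s)}\,dt_B .
\]
With $\widehat\varphi(\xi)=\int\varphi(y)e^{-i\xi\cdot y}dy$ in the new coordinates, the inner limit is
\[
(2\pi)^{-r}\int_{t_B\ge0}\widehat\varphi_0\bigl((t_B-Td_B)_B,\ 0,\ (-Td_j)_{j\text{ uncovered}}\bigr)\,dt .
\]
If some $j$ is uncovered, this tends to $0$, because $\widehat\varphi_0$ decreases rapidly. Otherwise it tends to the integral over all $t\in\R^\cB$, and Fourier inversion gives the result.
\end{proof}

\subsection{The spectral expression for arbitrary $H$}

\begin{thm}\label{thm:general}
Let $0\le m\le N$, let $H=\SO(S)$ have compact centre, and let $\sigma$ be a discrete series representation of $H$. For all $f\in C_c^\infty(\tG)$,
\[
\cJ_\sigma(f)=d(\sigma)\int_{\cT(\sigma)}2^{p}\,\mu(\pi)\res(\pi,\sigma)\,\tTh_\pi(f)\,d\pi ,
\]
and the integral converges absolutely.
\end{thm}

\begin{proof}
Let $\beta$ be a smooth function on $\Temp(G)$ supported in a small chart, and consider
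\[
\Lambda(\beta)=\lim_{a\to0}\ \lim_{s\to0^+}\int\beta(\pi)\,\omega_{\pi_s}(a)^{-2}\,\Psi(\pi_s)\,d\mu_G(\pi).
\]
Put $z_j=iy_j+s$ and $T=-2\log|a|$. Then $\mu(iy)=\mu(z)$ and
\[
\omega_{\pi_z}(a)^{-2}=\omega_{\pi_0}(a)^{-2}e^{T\sum d_jz_j}.
\]
The factor $\omega_{\pi_0}(a)^{-2}$ has modulus $1$. If a complete family exists, then $\pi_0$ is self-dual and this factor equals $1$.

The function $\mu(z)\Psi(\pi_z)$ is the product of $V/\cD$ and a holomorphic function. By Lemmas \ref{lem:pf} and \ref{lem:lim}, the limit $\Lambda(\beta)$ exists. It is a finite sum of integrals of $\beta$ against smooth densities on the subspaces $L_\cB$, for the complete families of Lemma \ref{lem:pf}. The singletons of such a family carry distinct representations. So $\pi_{iy}\in\cT(\sigma)$ for all small $y\in L_\cB$ outside finitely many proper subspaces. Using a partition of unity, we conclude that $\Lambda$ is a finite complex measure carried by $\cT(\sigma)$.

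It remains to identify $\Lambda$ near a point of $\cT(\sigma)$. In the chart at such a point, $W_0$ is trivial and the set of all blocks is a complete family $\cB$. Locally, $L_\cB$ with its measure is $\cT(\sigma)$ with $d\pi$. By Lemma \ref{lem:lim}, the density of $\Lambda$ is the restriction of $\mu\,\cD\,\Psi$ to $L_\cB$. Lemma \ref{lem:res}, applied at each point of $L_\cB$, shows that this density is $2^p\mu(\pi)\res(\pi,\sigma)\tTh_\pi(f)$.

Finally, the total mass of $\Lambda$ is $\lim_{a\to0}\mathcal I(a)$ by Lemma \ref{lem:spec}. This limit is $\cJ_\sigma(f)/d(\sigma)$ by Proposition \ref{prop:geom}.
\end{proof}

\section{Residues and $\gamma$-factors}\label{sec:gamma}

\subsection{The Weyl representative}

Assume now that $H$ is quasi-split. If $m>0$, we may take $S$ to be the sum of $k$ hyperbolic planes and of
\[
(2c)\quad(m=2k+1),\qquad\text{or}\qquad\diag(2c,-2c\Delta)\quad(m=2k+2),
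\]
with $c,\Delta\in F^\times$. Put $b=(-1)^kc$. For even $m>0$, let $\omega_E$ be the character of $F^\times$ attached to $E=F(\sqrt\Delta)$, and put $\varepsilon=\omega_E(-1)^n$. If $m$ is odd or zero, put $\varepsilon=1$.

Let $m>0$ and $r=N+k$. The standard bases of the outer blocks and the $k$ hyperbolic planes give hyperbolic pairs $e_i,e_i^*$, $1\le i\le r$, in the space of $G^\sharp$. Let $e_0$ be the basis vector corresponding to the entry $2c$. We pin the special orthogonal group of the span of these vectors by the root vectors
\[
\mathsf x_i:\ e_{i+1}\mapsto e_i,\ \ e_i^*\mapsto-e_{i+1}^*\quad(i<r),\qquad\mathsf x_r:\ e_r^*\mapsto e_0\mapsto2c\,e_r .
\]
For odd $m$ this is a pinning of $G^\sharp$. For even $m$, the vector $\mathsf x_r$ is the sum of two simple root vectors of $G^\sharp$ over $\overline F$, and we again obtain a pinning. For $m=0$ we use the standard pinning.

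The pinning and $\psi$ determine Whittaker data for $G^\sharp$ and $H$. They also determine the Tits representative $\widetilde w$ of the Weyl element attached to $P$, and, through a Chevalley basis, a measure $d'u$ on $U$. The usual form of the intertwining operator is
\[
(M'(\pi)e)(x)=\int_Ue(\widetilde w^{-1}ux)\,d'u .
\]

\begin{lemma}\label{lem:tits}
We have $M'(\pi)=\pi(-bJ_0)M(\pi)$. For $m=0$ this holds with some $b=\pm1$.
\end{lemma}

\begin{proof}
If $m=0$, then $d'u=du$. Also $\widetilde w$ is a signed permutation matrix acting on $G$ by $\theta_0$. This proves that case.

Let $m>0$. The Tits lifts of the longest Weyl elements of $G^\sharp$ and $H$ can be computed in the odd orthogonal group above. For $i<r$, the lift $n_i$ of the simple reflection sends $e_{i+1}\mapsto e_i\mapsto-e_{i+1}$, and acts likewise on $e_{i+1}^*$ and $e_i^*$. The lift $n_r$ sends $e_r^*\mapsto ce_r$ and $e_0\mapsto-e_0$.

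Put $t_r=n_r$ and $t_i=n_it_{i+1}n_i$. By descending induction, $t_i$ sends $e_i^*$ to $(-1)^{r-i}ce_i$. It fixes $e_j,e_j^*$ for $1\le j<i$, and it is $-1$ on $e_0$ and on $e_j,e_j^*$ for $j>i$. The longest elements of $G^\sharp$, $H$ and $G$ lift to $t_1\cdots t_r$, to $t_{N+1}\cdots t_r$ and to $J_0$ respectively. Since $N$ is even, $t_1\cdots t_N=\ell(-b,1)w$. Hence
\[
\widetilde w=\ell(-b,1)\,w\,\ell(J_0,1)^{-1},\qquad\widetilde w^{-1}=\ell(-bJ_0,1)\,w .
\]

The Chevalley vectors for the roots $\epsilon_i-\epsilon_j$ have entries $\pm1$, and those for $\epsilon_i+\epsilon_j$ have entries $\pm c$. So
\[
d'u=|c|^{-N(N-1)/2-Nk}\prod dX_{ij}\,dA,
\]
with an extra factor $|4\Delta|^{N/2}$ when $m$ is even. In both cases $\delta_P^{1/2}(\ell(-bJ_0,1))\,d'u=|c|^{N\varrho}d'u=du$.
\end{proof}

\subsection{Normalized operators}

Let $\phi_\sigma$ be the parameter of $\sigma$, and let $\langle\cdot,\sigma\rangle$ be the character of its component group, for our Whittaker datum \cite{Ar}. For even $m$, $\phi_\sigma$ has dimension $m$ and is a sum of distinct irreducible orthogonal representations. For odd $m$, it has dimension $m-1$ and is a sum of distinct irreducible symplectic ones. Put
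\[
(R,R')=(\wedge^2,\Sym^2)\quad(m\text{ even}),\qquad(R,R')=(\Sym^2,\wedge^2)\quad(m\text{ odd}).
\]
For $\pi\in\cT(\sigma)$, let $s_\pi$ act by $-1$ on the summands of $\phi_\sigma$ that occur in $\phi_\pi$, and by $1$ on the others.

\begin{thm}[\cite{Sh90}; \cite{Ar}, \S2.3 and Theorem 2.4.1; \cite{AGIKMS}]\label{thm:lir}
\leavevmode
\begin{enumerate}
\item Let $\tau$ be a discrete series representation of $\GL_d(F)$. The intertwining operator of $\tau_s\otimes\sigma$, multiplied by $\gamma(s,\phi_\tau\otimes\phi_\sigma)\gamma(2s,R\phi_\tau)$, is holomorphic and invertible at $s=0$.
\item For $\pi\in\cT(\sigma)$,
\[
\lim_{s\to0}\ \varepsilon\,\gamma(s,\phi_\pi\otimes\phi_\sigma)\,\gamma(2s,R\phi_\pi)\,M'(\pi_s)=\langle s_\pi,\sigma\rangle\,\pi(\theta_0).
\]
\end{enumerate}
\end{thm}

\begin{proof}
We explain how to read this from the references, with the conventions of \cite{AGIKMS}. Arthur's normalizing factors contain $L(1+s,\phi)$ where $\gamma(s,\phi)$ contains $L(1-s,\phi^\vee)$. For bounded $\phi$ the quotient is holomorphic and nonzero at $0$. It equals $1$ there if $\phi$ is self-dual. So (1) follows from the unitarity of the normalized operators on the unitary axis.

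The remaining normalizing constant is $\lambda(E/F,\psi)^N$ for even $m>0$, and $1$ otherwise. It equals $\varepsilon$. Thus the left side of (2), followed by $\pi(\theta_0)$, is the normalized self-intertwining operator of the irreducible representation $I(\pi)$. By the local intertwining relation it is the scalar $\langle u,I(\pi)\rangle$. Here $u$ centralizes $\phi_\pi\oplus\phi_\sigma\oplus\phi_\pi^\vee$, exchanges the outer summands, and is the identity on the middle one.

By (1), this parameter has the same component group as $\phi_\sigma$. The representations $I(\pi)$ and $\sigma$ define the same character of it. The class of $u$ is given by its determinants on the multiplicity spaces of the summands of $\phi_\sigma$. Such a determinant is $-1$ exactly when the summand occurs in $\phi_\pi$. So the class of $u$ is $s_\pi$.
\end{proof}

The results of \cite{Ar} were conditional when \cite{Co} was written. The missing inputs are supplied by \cite{AGIKMS} and \cite{HD}. For generic $\sigma$ we have $\langle s_\pi,\sigma\rangle=1$, and Theorem \ref{thm:lir} is Shahidi's formula for the local coefficient \cite[Theorem 3.5]{Sh90}, once his $\gamma$-factors are identified with Artin's \cite{CST}, \cite[Appendix A]{AGIKMS}. In particular, no endoscopy is needed when $m\le1$.

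\subsection{The explicit spectral expression}

By Theorem \ref{thm:lir}(1), $\cR(\sigma)$ is the disjoint union of two sets:
\begin{itemize}
\item the $\tau$ such that $\phi_\tau$ is a summand of $\phi_\sigma$;
\item the $\tau$ such that $\phi_\tau$ is symplectic ($m$ even) or orthogonal ($m$ odd).
\end{itemize}
This makes the set $\cT(\sigma)$ of Definition \ref{def:T} explicit. For $\pi\in\cT(\sigma)$, let $l_0(\pi)$ be the number of factors $\tau_j$ of the second kind.

\begin{thm}\label{thm:main}
Let $0\le m\le 2n$. Let $H=\SO(S)$ be quasi-split with compact centre, and let $\sigma$ be any discrete series representation of $H$. For all $f\in C_c^\infty(\tG)$,
\[
\cJ_\sigma(f)=\varepsilon\,d(\sigma)\int_{\cT(\sigma)}\langle s_\pi,\sigma\rangle\,\omega_\pi(b)\,\frac{\gamma^*(R'\phi_\pi)}{2^{l_0(\pi)}\,\gamma^*(\phi_\pi\otimes\phi_\sigma)}\;\tTh_\pi(f)\,d\pi ,
\]
and the integral converges absolutely.
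\end{thm}

\begin{proof}
At $s=0$, the factor $\gamma(s,\phi_\pi\otimes\phi_\sigma)$ vanishes to order $l-l_0$, and $\gamma(s,R\phi_\pi)$ vanishes to order $p+l_0$. By Lemmas \ref{lem:res} and \ref{lem:tits}, $s^{p+l}M'(\pi_s)$ tends to $\res(\pi,\sigma)\,\omega_\pi(-b)\,\pi(\theta_0)$. Since $\omega_\pi^2=1$, Theorem \ref{thm:lir}(2) gives
\[
\res(\pi,\sigma)=\frac{\varepsilon\,\langle s_\pi,\sigma\rangle\,\omega_\pi(-b)}{2^{p+l_0}\,\gamma^*(\phi_\pi\otimes\phi_\sigma)\,\gamma^*(R\phi_\pi)} .
\]
As $\pi$ is self-dual, $\mu(\pi)=\omega_\pi(-1)\gamma^*(R\phi_\pi)\gamma^*(R'\phi_\pi)$. Substitute both expressions in Theorem \ref{thm:general}.
\end{proof}

For $m=0$, write $\cT_N$ for $\cT(\sigma)$. It is a dense open subset of the symplectic tempered dual, and $\omega_\pi=1$ on it. Put
\[
d\nu_N(\pi)=2^{-l_0(\pi)}\gamma^*(\Sym^2\phi_\pi)\,d\pi .
\]
We agree that $\cT_0$ is a point of mass $1$. The first corollary is Cohen's theorem with its measure made explicit; compare \cite{TW}.

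\begin{cor}[Rank $0$]
The measure $\nu_N$ is positive, and
\[
\int_{\Alt_N(F)}f(A)\,|\det A|^{-\frac{N-1}2}\,dA=\int_{\cT_N}\tTh_\pi(f)\,d\nu_N(\pi).
\]
\end{cor}

\begin{proof}
Only positivity remains to be proved. The $L$-factor of a bounded self-dual representation is positive for real $s>0$. So the sign of $\gamma^*(\Sym^2\phi_\pi)$ is the root number of $\Sym^2\phi_\pi$. In this orthogonal representation, the even-dimensional irreducible representations of $\mathrm{SL}_2(\C)$ have symplectic multiplicity spaces. The root number is therefore unchanged by restriction to the Weil group. The restriction lifts to a spin group, since $\Sp_N(\C)$ is simply connected. Its root number is $1$ by Deligne's theorem \cite{De}.
\end{proof}

In higher rank, averaging over an $L$-packet leaves only the symplectic spectrum.

\begin{cor}[Average over a packet]
Let $m>0$ be even, and suppose that $E\ne F$. Choose $a\in F^\times$ with $\omega_E(a)=-1$. Let $\Pi$ be the packet of $H$, taken up to $\mathrm O(S)$-conjugacy, with discrete parameter $\phi$. Let $\cJ'_\sigma$ be the distribution attached to $aS$. Then
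\[
\frac1{2|\Pi|}\sum_{\sigma\in\Pi}\frac{\cJ_\sigma(f)+\cJ'_\sigma(f)}{d(\sigma)}=\varepsilon\int_{\cT_N}\frac{\tTh_\pi(f)}{\gamma(0,\phi_\pi\otimes\phi)}\,d\nu_N(\pi).
\]
\end{cor}

\begin{proof}
The characters $\langle\cdot,\sigma\rangle$, $\sigma\in\Pi$, are those that are trivial on $-1$. Averaging over them removes all $\pi$ with $s_\pi\ne\pm1$. Passing from $S$ to $aS$ multiplies $b$ by $a$, and changes neither $H$ nor its Whittaker datum. If $s_\pi=-1$, then $\omega_\pi=\omega_E$ and the two contributions cancel. The $\pi$ with $s_\pi=1$ form $\cT_N$.
\end{proof}

Finally let $m=2$, with $S$ anisotropic. Then $H$ is the group $E^1$ of elements of norm $1$ in $E$, and we give it volume $1$. A character $\chi$ of $E^1$ has as parameter the representation $\phi_\chi$ induced from the character $z\mapsto\chi(z/\bar z)$ of $E^\times$. Let $\pi_\chi$ be the corresponding representation of $\GL_2(F)$.

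\begin{cor}[Rank $2$]
For every $t\in E^1$ with $t\ne1$, and every $f\in C_c^\infty(\tG)$,
\begin{multline*}
|\det(1-t)|^{\frac{N-1}2}J(\delta_t,f)=\varepsilon\sum_\chi\chi(t)^{-1}\Biggl(\int_{\cT_N}\frac{\tTh_\pi(f)}{\gamma(0,\phi_\pi\otimes\phi_\chi)}\,d\nu_N(\pi)\\
+\frac{\omega_E(c)}{\gamma(0,\omega_E)}\int_{\cT_{N-2}}\tTh_{\pi\times\pi_\chi}(f)\,d\nu_{N-2}(\pi)\Biggr).
\end{multline*}
The sum is over the characters of $E^1/K$, for any open subgroup $K$ that is small enough in terms of $t$ and $f$.
\end{cor}

\begin{proof}
Since $N$ is even, the parameter of an element of $\cT(\chi)$ contains either all or none of the summands of $\phi_\chi$. So $\cT(\chi)$ is the disjoint union of $\cT_N$ and $\{\pi\times\pi_\chi:\pi\in\cT_{N-2}\}$. On the second set the central character is $\omega_E$, and
\[
\frac{\gamma^*(\Sym^2(\phi_\pi\oplus\phi_\chi))}{\gamma^*((\phi_\pi\oplus\phi_\chi)\otimes\phi_\chi)}=\frac{\gamma^*(\Sym^2\phi_\pi)}{\gamma^*(\wedge^2\phi_\chi)}=\frac{\gamma^*(\Sym^2\phi_\pi)}{\gamma(0,\omega_E)} .
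\]
By Theorem \ref{thm:main}, the right side of the statement is $\sum_\chi\chi(t)^{-1}\cJ_\chi(f)$.

By \S\ref{sub:weyl}, the left side is the density of the image of $f(Y)\,d^\times u$ under the submersion $h:U^\flat\to E^1\setminus\{1\}$. As $S$ is anisotropic, $f(Y)$ has compact support on $U$. So this density is integrable on $E^1$ and locally constant away from $1$. Its Fourier coefficients are the $\cJ_\chi(f)$. The sum over the characters of $E^1/K$ is its mean over $tK$, which equals its value at $t$ once $K$ is small.
\end{proof}

\end{document}
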